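\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[nobreak=true]{mdframed}
\usepackage{xspace}
\usepackage{parskip}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\fmin}{f_{\min}}
\newcommand{\fmax}{f_{\max}}
\newcommand{\cmin}{c_{\min}}
\newcommand{\cmax}{c_{\max}}
\newcommand{\subcov}{\textsc{SubmodularCover}\xspace}
\newcommand{\setcov}{\textsc{SetCover}\xspace}

\title{Fully-Dynamic Submodular Cover by Rerunning Greedy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In fully-dynamic \subcov, monotone submodular functions $g_t$ on a ground set $\cN$ arrive and depart, and the goal is to maintain a cheap cover of their sum while changing it little. Gupta and Levin (FOCS 2020) proved that a competitive ratio of $e^2(1+\ln(\fmax/\fmin))$ is achievable with total recourse $O\big((1+\log(\cmax/\cmin))\cdot\sum_t g_t(\cN)/\fmin\big)$. Here $\fmax,\fmin$ are the extreme nonzero marginals and $\cmax,\cmin$ are the extreme costs. Their proof analyzes a local search on permutations by means of a Tsallis entropy.

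We give a simpler proof of this theorem, with $6$ in place of $e^2$. After each update we rerun the threshold greedy algorithm, with a discount for the elements of the previous run. The recourse is bounded one threshold at a time, using two inequalities and a geometric series. A short additional argument shows that $\cmax/\cmin$ may be replaced by $\fmax/\fmin$ in the recourse bound.
\end{abstract}

\section{Introduction}

An instance of \subcov consists of a ground set $\cN$, positive element costs $c$, and a monotone submodular function $f:2^{\cN}\to\mathbb{R}_+$. A \emph{cover} is a set $S$ with $f(S)=f(\cN)$, and the task is to find the cheapest one. For integer-valued $f$, the greedy algorithm comes within a factor $1+\ln\fmax$ of the optimum, where $\fmax$ is the largest value of a singleton~\cite{Wol82}. Unless $\mathrm{P}=\mathrm{NP}$, the logarithm is unavoidable in polynomial time, already for \setcov~\cite{Fei98,DS14}.

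Gupta and Levin~\cite{GL20} introduced the following fully-dynamic version. An \emph{active set} of functions starts out empty. At each time $t=1,\dots,T$, one nonnegative monotone submodular function $g_t$ joins it or leaves it. The algorithm must then output a cover $S^{(t)}$ of $f^{(t)}$, the sum of the active functions. It is \emph{$\alpha$-competitive} at time $t$ if $S^{(t)}$ costs at most $\alpha$ times the cheapest such cover. Its \emph{total recourse} is $\sum_t|S^{(t)}\triangle S^{(t-1)}|$, where $S^{(0)}=\emptyset$. Dynamic \setcov is the case in which each $g_t$ indicates whether one particular point is covered.

The main theorem of~\cite{GL20} says that the greedy guarantee can be kept, up to a constant factor, with small recourse. The purpose of this paper is to give a short and elementary proof of it.

\subsection{Our Results}

For now suppose that the functions are integer-valued; the formal statements allow real values.

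\begin{theorem}[Informal]\label{thm:intro1}
Fully-dynamic \subcov has a deterministic $6(1+\ln\fmax)$-competitive algorithm whose total recourse is
\[O\Big(\Big(1+\log\frac{\cmax}{\cmin}\Big)\sum_t g_t(\cN)\Big).\]
\end{theorem}

The formal version, Theorem~\ref{thm:main}, implies the main theorem of Gupta and Levin~\cite[Theorems 1.1 and 3.1]{GL20}, since $6<e^2$. (Their logarithm in the recourse bound is to be read as $1+\log$, as some recourse is needed even when all costs are equal.) As in their theorem, the ratio at time $t$ depends only on the current function, and the algorithm need not know $\fmin$. In addition, every update takes only $O(|\cN|^2)$ evaluations of the current function.

The proof also yields a bound that does not involve the costs. To our knowledge it is new for general submodular functions.

\begin{theorem}[Informal]\label{thm:intro2}
The same algorithm has total recourse $O\big((1+\log\fmax)\sum_t g_t(\cN)\big)$.
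\end{theorem}

The paper~\cite{GL20} also has sharper results for special cases, such as unit costs, $3$-increasing functions and juntas. We do not revisit those.

\subsection{Techniques and Overview}

The algorithm of~\cite{GL20} stores a permutation of $\cN$ and applies two kinds of local moves until the permutation looks like a run of approximate greedy. Progress is measured by a Tsallis entropy of the marginals, with an exponent tuned to $\cmax/\cmin$. Arrivals and each kind of move need their own concavity estimate.

We instead run greedy again after every update. The run raises a \emph{price} $p$ through the powers of two, and takes an element once its marginal, valued at $p$ per unit, pays for it. An element that the previous run had taken by price $p$ only has to pay its cost, whereas any other must pay three times its cost. Whatever the previous run was, this is an approximate greedy algorithm, so the competitive ratio follows from the usual argument.

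For the recourse we fix one price $p$ and watch the set $S_p$ taken up to that price. The potential is its cost plus a penalty of $p$ for each unit that it leaves uncovered. Dropping an element that no longer pays for itself cannot raise this potential, and buying an element in round $p$ lowers it. Purchases in earlier rounds may raise it, but their prices decrease geometrically. It follows that, over the whole input, each round buys at most three times the total value of the arriving functions. Summing over the rounds finishes the proof. No local search, termination argument or concave function is involved.

Section~\ref{sec:main} contains the entire proof of Theorem~\ref{thm:intro1} and relies on no outside result. Section~\ref{sec:costfree} proves Theorem~\ref{thm:intro2}.

\subsection{Related Work}

\textbf{Submodular Cover.}
The greedy guarantee is due to Wolsey~\cite{Wol82}, and our cost analysis is a standard proof of his bound, included for completeness. Greedy with geometrically spaced thresholds is a known way to save time; see Cormode, Karloff and Wirth~\cite{CKW10} for \setcov, and Badanidiyuru and Vondr\'ak~\cite{BV14} for submodular maximization. Our potential is the usual prize-collecting, or Lagrangian, relaxation of the covering constraint. Banihashem et al.~\cite{BGH+24} study a different dynamic model, in which the ground set changes and the aim is low query complexity.

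\textbf{Online and Dynamic Algorithms.}
The closest work is~\cite{GL20}. From it we take the plan of maintaining the trace of an approximate greedy algorithm, in which an element needs a constant-factor advantage to overtake others. Geometric price levels, with slack between the conditions for gaining and losing a level, go back to Gupta, Krishnaswamy, Kumar and Panigrahi~\cite{GKKP17}. For \setcov with $n$ points they obtain ratio $O(\log n)$ and constant amortized recourse. Solomon and Uzrad~\cite{SU23} obtain ratio $(1+\epsilon)\ln n$ and amortized recourse $O_\epsilon(\min\{\log n,\log(\cmax/\cmin)\})$. They too count changes level by level, and our two recourse bounds together are a submodular analog of theirs. Recent work on \setcov achieves worst-case recourse bounds~\cite{BCP26,SU26}, including constant recourse for arbitrary costs~\cite{PS26}. These \setcov algorithms assign individual points to sets, which has no direct counterpart for a general submodular function. Our contribution is the rerun with a discount, and its analysis through the values of $f$ alone.

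\subsection{Notation and Preliminaries}

We write $c(S)=\sum_{u\in S}c(u)$ and $f(u\mid S)=f(S\cup\{u\})-f(S)$. For monotone submodular $f$, the \emph{marginal} $f(u\mid S)$ is nonnegative and can only decrease as $S$ grows. Adding the elements of $A\setminus X$ to $X$ one at a time therefore gives the following.

\begin{fact}\label{fact:sub}
For all $A,X\subseteq\cN$, we have $f(A)\le f(X)+\sum_{u\in A\setminus X}f(u\mid X)$.
\end{fact}

Let $\fmax^{(t)}=\max_u f^{(t)}(\{u\})$, and let $\fmin^{(t)}$ be the smallest nonzero marginal of $f^{(t)}$. Set $\fmax=\max_{t\le T}\fmax^{(t)}$ and $\fmin=\min_{t\le T}\fmin^{(t)}$. Times at which all marginals vanish are left out of these definitions; at such times our algorithm outputs $\emptyset$, which is optimal. The extreme element costs are $\cmax$ and $\cmin$. The total \emph{volume} of the arrivals is
\[V:=\sum_{t\le T:\ g_t\text{ arrives}}g_t(\cN).\]
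A \emph{price} is a number $2^k$ with $k\in\mathbb{Z}$. The letters $p$ and $q$ always denote prices, so that $\sum_{q\le p}q=2p$.

\section{General Cost Submodular Cover}\label{sec:main}

\subsection{The Algorithm}

This section proves the formal version of Theorem~\ref{thm:intro1}.

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg} is deterministic and is $6\big(1+\ln(\fmax^{(t)}/\fmin^{(t)})\big)$-competitive at every time $t$. For every $T$, its total recourse over the first $T$ updates is at most
\[6\Big(4+\log_2\frac{\cmax}{\cmin}\Big)\frac{V}{\fmin}.\]
\end{theorem}

The algorithm has one \emph{round} for each price $p$. It remembers the set $S^{(t)}_p$ that it held at the end of round $p$ at time $t$. These sets grow with $p$, and initially $S^{(0)}_p=\emptyset$ for all $p$.

\begin{algorithm}[H]
\caption{\textsc{RerunGreedy} at time $t$, with $f=f^{(t)}$}\label{alg}
\begin{algorithmic}[1]
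\State $S\gets\emptyset$.
\For{each price $p$, in increasing order}
  \State Scan $u\in S^{(t-1)}_p$, adding $u$ to $S$ if $p\cdot f(u\mid S)\ge c(u)$. \Comment{$u$ is \emph{kept}}
  \State Scan $u\in\cN$, adding $u$ to $S$ if $p\cdot f(u\mid S)\ge 3c(u)$. \Comment{$u$ is \emph{bought}}
  \State $S^{(t)}_p\gets S$.
\EndFor
\State Output $S^{(t)}:=S$.
\end{algorithmic}
\end{algorithm}

The \emph{gain} of an added element is its marginal at the moment it is added. An element of the old solution counts as bought if it is added by the second scan. Every element outside $S^{(t)}_p$ failed the second test against a subset of $S^{(t)}_p$, so
\begin{equation}\label{eq:greedy}
f^{(t)}\big(u\mid S^{(t)}_p\big)<3c(u)/p\qquad\text{for all $u\in\cN$ and all prices $p$.}
\end{equation}
Thus all marginals vanish once $p$ is large enough, and the output is a cover by Fact~\ref{fact:sub}.

The infinite range of prices is only a convenience. Nothing is added when $p$ is small enough, and at most $|\cN|$ rounds add anything. We store each element with the price at which it was added. The current marginals then determine the next round in which some test succeeds, and we jump to that round, or stop if all marginals are zero. An update therefore takes $O(|\cN|^2)$ evaluations of $f^{(t)}$.

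\subsection{Bounding the Cost}

\begin{lemma}\label{lem:cost}
For every cover $O$ of $f^{(t)}$, we have $c(S^{(t)})\le 6\big(1+\ln(\fmax^{(t)}/\fmin^{(t)})\big)\,c(O)$.
\end{lemma}

\begin{proof}
Let $f=f^{(t)}$. For real $x>0$, let $R(x)$ be the total gain of the elements added in rounds with price above $x$. An element added in round $p$ costs at most $p$ times its gain, so $c(S^{(t)})\le\int_0^\infty R(x)\,dx$.

Given $x$, let $p$ be the price with $x/2<p\le x$. By Fact~\ref{fact:sub},
\[R(x)=f(O)-f\big(S^{(t)}_p\big)\le\sum_{o\in O}f\big(o\mid S^{(t)}_p\big).\]
The term for $o$ is at most $\fmax^{(t)}$, and by \eqref{eq:greedy} it is less than $6c(o)/x$. In particular it is zero when $x\ge 6c(o)/\fmin^{(t)}$. Hence
\[c(S^{(t)})\le\sum_{o\in O}\int_0^{6c(o)/\fmin^{(t)}}\min\Big\{\fmax^{(t)},\frac{6c(o)}{x}\Big\}\,dx
=6\Big(1+\ln\frac{\fmax^{(t)}}{\fmin^{(t)}}\Big)c(O).\qedhere\]
\end{proof}

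\subsection{Bounding the Recourse}

Let $m^{(t)}_p$ be the total gain of the elements bought in round $p$ at time $t$, and let $M_p=\sum_{t\le T}m^{(t)}_p$. For each price $p$, we follow the nonnegative potential
\[\Phi_p(f,S):=c(S)+p\cdot\big(f(\cN)-f(S)\big).\]
At time $t$, first $f$ changes from $f^{(t-1)}$ to $f^{(t)}$. Then the rerun changes $S$ from $S^{(t-1)}_p$ to $S^{(t)}_p$.

\begin{mdframed}
\textbf{Properties of $\Phi_p$:}
\begin{enumerate}[label=\textbf{(\Roman*)}]
\item\label{p1} The arrival of $g_t$ adds at most $p\cdot g_t(\cN)$ to $\Phi_p$, and a departure cannot raise $\Phi_p$.
\item\label{p2} The rerun at time $t$ adds at most $\frac13\sum_{q\le p}q\,m^{(t)}_q-p\,m^{(t)}_p$ to $\Phi_p$.
\end{enumerate}
\end{mdframed}

\begin{lemma}\label{lem:props}
Properties \ref{p1} and \ref{p2} hold for every price $p$.
\end{lemma}

\begin{proof}
An arrival adds $p\,(g_t(\cN)-g_t(S))$ to the potential, and a departure subtracts it. This quantity lies between $0$ and $p\cdot g_t(\cN)$, which gives \ref{p1}.

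For \ref{p2}, write $f=f^{(t)}$, $A=S^{(t-1)}_p$ and $B=S^{(t)}_p$. Let $X$ be the set held between the two scans of round $p$, so that $f(B)=f(X)+m^{(t)}_p$. Each $u\in A\setminus X$ failed the first test against a subset of $X$, so $p\cdot f(u\mid X)<c(u)$. By Fact~\ref{fact:sub},
\begin{equation}\label{eq:value}
p\,f(A)-p\,f(B)\le c(A\setminus X)-p\,m^{(t)}_p.
\end{equation}
Each element of $B$ was added in some round $q\le p$. If it was kept, then it lies in $X$ and in $S^{(t-1)}_q\subseteq A$. If it was bought, then it costs at most $q/3$ times its gain. Therefore
\begin{equation}\label{eq:cost}
c(B)-c(A)\le-c(A\setminus X)+\frac13\sum_{q\le p}q\,m^{(t)}_q.
\end{equation}
The sum of \eqref{eq:value} and \eqref{eq:cost} is \ref{p2}.
\end{proof}

\begin{lemma}[No Round Buys Much]\label{lem:round}
For every price $p$, we have $M_p\le 3V$.
\end{lemma}

\begin{proof}
The potential $\Phi_p$ starts at zero and stays nonnegative. Summing \ref{p1} and \ref{p2} over time gives
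\[p\,M_p\le p\,V+\frac13\sum_{q\le p}q\,M_q.\]
Only finitely many $M_p$ are nonzero, so we may choose $p$ to maximize $M_p$. Since $\sum_{q\le p}q=2p$, we get $M_p\le V+\frac23M_p$.
\end{proof}

All that is left is to turn gains into a count of elements.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The competitive ratio is Lemma~\ref{lem:cost}. An element of $S^{(t)}\setminus S^{(t-1)}$ cannot have been kept, so it was bought at time $t$. The solution starts empty, so there are no more removals than insertions. The total recourse is thus at most twice the number of purchases.

Suppose $u$ is bought in round $p$ at time $t$. Its gain is at least $\max\{\fmin,\,3\cmin/p\}$. Its gain is also at most $f^{(t)}(u\mid S^{(t)}_{p/2})$, which is less than $6\cmax/p$ by \eqref{eq:greedy}. Hence $p<6\cmax/\fmin$. We now apply Lemma~\ref{lem:round} to two ranges of prices, counting purchases over all times.
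\begin{itemize}
\item A round with $p\le 3\cmin/\fmin$ makes at most $3V/(3\cmin/p)=pV/\cmin$ purchases. These bounds form a geometric series, whose sum is at most $6V/\fmin$.
\item At most $2+\log_2(\cmax/\cmin)$ prices lie strictly between $3\cmin/\fmin$ and $6\cmax/\fmin$. Each of these rounds makes at most $3V/\fmin$ purchases.
\end{itemize}
In all there are at most $3\big(4+\log_2(\cmax/\cmin)\big)V/\fmin$ purchases.
\end{proof}

\section{Improved Bounds for Widely Spread Costs}\label{sec:costfree}

Property \ref{p1} charges the whole volume of an arrival to every round. But round $p$ cannot use very expensive elements, and it has no need for very cheap ones. Discounting both kinds gives the formal version of Theorem~\ref{thm:intro2}.

\begin{theorem}\label{thm:costfree}
The total recourse of Algorithm~\ref{alg} is also at most $6\big(4+\log_2(\fmax/\fmin)\big)V/\fmin$.
\end{theorem}

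\begin{proof}
Define $L_p=\{u:c(u)\le p\fmin/6\}$ and $H_p=\{u:c(u)\le p\fmax\}$. An element added by round $p$ costs at most $p\fmax$, so $S^{(t)}_p\cup L_p\subseteq H_p$ at all times. By \eqref{eq:greedy}, each element of $L_p$ has marginal less than $\fmin$, and hence zero, with respect to $S^{(t)}_{p/2}$. We replace $\Phi_p$ by
\[\Psi_p(f,S):=c(S)+p\cdot\big(f(H_p)-f(S\cup L_p)\big),\]
which again starts at zero and stays nonnegative.

The arrival of $g_t$ adds at most $p\,(g_t(H_p)-g_t(L_p))$ to $\Psi_p$, and a departure cannot raise it. Property \ref{p2} continues to hold. Indeed, in the proof of Lemma~\ref{lem:props} the elements of $L_p$ have zero marginal with respect to $X\supseteq S^{(t)}_{p/2}$. So \eqref{eq:value} remains true with $f(A\cup L_p)$ and $f(B\cup L_p)$ on its left side, and \eqref{eq:cost} is unchanged. Summing over time gives
\[M_p\le V_p+\frac13\sum_{q\le p}\frac qp\,M_q,\qquad\text{where}\quad V_p:=\sum_{t\le T:\ g_t\text{ arrives}}\big(g_t(H_p)-g_t(L_p)\big).\]
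Now sum over $p$. Since $\sum_{p\ge q}q/p=2$, we obtain $\sum_pM_p\le 3\sum_pV_p$.

Let $j=\lceil\log_2(6\fmax/\fmin)\rceil\le 4+\log_2(\fmax/\fmin)$, so that $H_p\subseteq L_{2^jp}$. The sum $\sum_p\big(g_t(L_{2^jp})-g_t(L_p)\big)$ splits into $j$ telescoping sums, each at most $g_t(\cN)$. Hence $\sum_pV_p\le jV$. Every purchase gains at least $\fmin$, so there are at most $3jV/\fmin$ purchases, and the recourse is at most twice this number.
\end{proof}

\end{document}
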